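# Components of pure-cycle Hurwitz spaces in every genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fried classified the components of the Hurwitz spaces of covers of $\mathbb P^1$ whose local monodromies are 3-cycles. We extend the classification to cycles of arbitrary and mixed lengths, in every genus, once the degree exceeds an explicit bound depending only on the largest length. The primitive covers form two components, separated by the spin lifting invariant, if all lengths are odd and the genus is positive. Otherwise they form one component.

## 1. Introduction

A *type* is a finite multiset $\mathbf e=\{e_1,\dots,e_r\}$ of integers $\ge2$. It is *odd* if every $e_i$ is odd. Fix integers $n$ and $g\ge0$ with
$$\sum_i(e_i-1)=2n-2+2g .$$
Let $\mathcal H(n,\mathbf e)$ be the Hurwitz space of connected degree $n$ covers of $\mathbb P^1_{\mathbb C}$ whose local monodromies are single cycles, of lengths $e_1,\dots,e_r$. These covers have genus $g$. The components of $\mathcal H(n,\mathbf e)$ correspond to the braid orbits of transitive tuples $(u_1,\dots,u_r)$ of such cycles with product 1, up to conjugation in $S_n$. For the *inner* space one conjugates only by the monodromy group.

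If $\mathbf e$ is odd, each $u_i$ has a unique lift $\hat u_i$ of odd order to the spin double cover of $A_n$. The *lifting invariant* $s=\hat u_1\cdots\hat u_r\in\{\pm1\}$ is constant on components.

### Previous results

* **3-cycles.** For $n\ge5$ and all $e_i=3$, Fried [F] proved that there is one component if $g=0$, and that there are two, separated by $s$, if $g\ge1$. The same holds for the inner space.
* **Genus zero.** Liu and Osserman [LO] proved irreducibility for every type when $g=0$. In higher genus they obtained a conditional result requiring $3g$ simple branch points.
* **Many simple branch points.** Clebsch's irreducibility theorem for simple covers has been extended by Wajnryb [Wa], Kulikov [K] and Mullane [M], among others. These extensions need a number of transpositions that grows with $n$ or $g$.
* **A fixed group.** The Conway–Parker–Fried–Völklein theorem [FV, Wo] classifies components when each conjugacy class is repeated sufficiently often. The threshold depends on the group, so here it applies only when $g$ is large in terms of $n$. The group $A_5$ is treated in [JMS].

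To my knowledge, even for 5-cycles in large degree, the classification was known only for $g=0$ and for $g$ large in terms of $n$.

### The new result

**Theorem.** *Let $k\ge3$ and suppose that all $e_i\le k$. Assume one of the following:*

* **(U)** $n\ge k^{11k^2}$, *with $g$ arbitrary;*
* **(L)** $n\ge 33k^9(g+1)$.

*Then:*

1. *Every cover in $\mathcal H(n,\mathbf e)$ with primitive monodromy has group $A_n$ if $\mathbf e$ is odd, and $S_n$ otherwise. Under (L), every cover has primitive monodromy.*
2. *If $\mathbf e$ is odd and $g\ge1$, the primitive covers form exactly two components, separated by $s$. In all other cases they form exactly one component.*
3. *Statement 2 also holds for the inner space, and for both spaces with ordered branch points.*

No transpositions or 3-cycles are required, and there is no condition on the multiplicity of any length. Condition (U) is uniform in the genus.

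**Remarks on the hypotheses.**

* Primitivity is automatic when all $e_i$ are prime, because a cycle that moves a block of imprimitivity has length a proper multiple of the block size.
* In general, primitivity cannot be dropped under (U). With $u_i=(1,\,2i+1,\,2,\,2i+2)$, the tuple $(u_1,u_1^{-1},\dots,u_m,u_m^{-1})$ is transitive and imprimitive. See [C] for recent work on components of decomposable covers.
* Some lower bound on $n$ is needed. For many 5-cycles in $A_7$, whose Schur multiplier has order 6, the Conway–Parker theorem gives six inner components.
* Our bounds are surely far from optimal. For 3-cycles alone Fried's bound is better, and his theorem is an input to our proof.

**Outline.** We first braid a tuple so that it contains a large *fan*: a family of cycles that share one letter and are otherwise disjoint (§4). We use the fan to split off pairs $(u,u^{-1})$ without changing the genus, until a core of bounded degree remains (§6). We then compare cores by replacing their entries with 3-cycles (§5 and §7). The use of pairs $(u,u^{-1})$ and the coalescing of entries go back to [F]. The central blocks in §7 come from the Conway–Parker argument.

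## 2. Conventions and quoted results

Permutations act on the right on an infinite supply of letters, and $u^v=v^{-1}uv$. The length of a cycle $u$ is $|u|$, and its *weight* is $w(u)=|u|-1$. Weights of tuples and types are defined additively.

A *tuple* $A$ is a finite sequence of cycles of length at least 2. It has a product $\pi(A)$, a group $\langle A\rangle$ and a support $\operatorname{supp}A$. Two cycles or tuples *meet* if their supports do. The tuple $A$ is *connected* if $\langle A\rangle$ is transitive on $\operatorname{supp}A$. It is *full* if it is connected and $\langle A\rangle\supseteq\operatorname{Alt}(\operatorname{supp}A)$. Any tuple splits into connected components, which commute with each other.

A *system* is a connected tuple $T$ with product 1. Its degree is $n=|\operatorname{supp}T|$, and its genus is given by $w(T)=2n-2+2g$.

Write $\sim$ for the equivalence generated by the braid moves $(u,v)\mapsto(v,u^v)$ on adjacent entries. Write $\approx$ when renaming of letters is also allowed. Entries carry labels, and $u^v$ inherits the label of $u$. We have
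$$(A,B)\sim(B,A^{\pi(B)})\sim(B^{\pi(A)^{-1}},A),\qquad A\sim A^{\pi(A)}. \tag{1}$$
Thus any subsequence can be moved unchanged to either end of a tuple, and a system is equivalent to its cyclic rotations. We also use the standard fact [F, Lemmas 2.6 and 2.9]:
$$\pi(Z)=1\ \Longrightarrow\ (A,Z)\sim(A,Z^\gamma)\quad\text{for }\gamma\in\langle A\rangle\text{ or }\gamma\in\langle Z\rangle. \tag{2}$$

A tuple $A$ *occurs* in a system $T$ if $T\sim(A,R)$ for some $R$. Occurrence is preserved by braiding $A$ and by deleting entries of $A$. It is also preserved by rotating $A$, since $(a,A',R)\sim(A',R,a)\sim(A',a,R^a)$.

We need one explicit computation. For $d,m,m'\ge0$, put
$$a=(x_1,\dots,x_d,z,p_1,\dots,p_m),\qquad b=(z,x_d,\dots,x_1,q_1,\dots,q_{m'}). \tag{3}$$
Then $ab=c:=(z,p_1,\dots,p_m,q_1,\dots,q_{m'})$. If $m=m'$, then $(b,a^b)=(a,b)^{\rho c^{m+1}}$, where $\rho$ exchanges $x_i$ and $x_{d+1-i}$ for all $i$. So in that case $2m+1$ braid moves conjugate the pair by $\rho$ and exchange its labels.

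We use the following published theorems.

**(LO)** [LO, Theorem 1.2]. Genus zero systems with the same ordered list of lengths form a single pure braid orbit, up to renaming of letters.

**(F)** [F, Theorems 1.2 and 1.3, Lemma 2.1]. Systems of 3-cycles of degree $n\ge5$ are full. Those of genus 0 form one $\approx$-class. Those of a given genus $g\ge1$ form exactly two classes, separated by $s$.

**(FS)** [S], [F, Corollary 2.3]. A genus zero system of odd type has $s=\varepsilon$, where $\varepsilon=\prod_i(-1)^{(e_i^2-1)/8}$.

**(ER)** [ER]. Among more than $m!\,(t-1)^m$ distinct sets of size $m$, there are $t$ whose pairwise intersections all coincide.

The integer $k\ge3$ is fixed from now on.

## 3. Gathering and removing a letter

**Lemma 3.1.** *If $A$ is connected and $y\in\operatorname{supp}A$, then $A$ is braid equivalent to a tuple all of whose entries move $y$.*

*Proof.* Choose an equivalent tuple with as many entries moving $y$ as possible, and move these entries to the front. Suppose that other entries remain. By connectedness, one of them, $v$, meets an entry moving $y$. Move $v$ unchanged to just after the last such entry $u$ that it meets.

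Let $S=\operatorname{supp}u\cap\operatorname{supp}v$, and let $j\ge1$ be least with $yu^j\in S$. Then $y(uv)^j=yu^jv\in Sv$. Both entries of $(v,u^v)$ move every letter of $Sv$. So both entries of $(v,u^v)^{(uv)^{-j}}$ move $y$. This pair is equivalent to $(u,v)$ by (1), contradicting maximality. ∎

**Lemma 3.2.** *Let $A$ be connected, with lengths at most $k$ and $|\operatorname{supp}A|>k$. For any $x\in\operatorname{supp}A$, some tuple braid equivalent to $A$ has fewer than $2k$ entries moving $x$.*

*Proof.* Let $t$ be the least possible number of entries moving $x$. In a tuple attaining it, move the other entries unchanged to the right. This gives $A\sim(B,R)$ with $B=(b_1,\dots,b_t)$, where the entries of $R$ fix $x$. By minimality, every entry of every tuple equivalent to $B$ moves $x$. Arrange that $b_1$ is a shortest entry of $B$, and put $S=\operatorname{supp}b_1$.

Define $S_{t+1}=\{x\}$ and $S_j=S_{j+1}\cup S_{j+1}b_j^{-1}$ for $j\ge2$. Then $S_j$ consists of the letters $x\omega^{-1}$, where $\omega$ is the product of a subsequence of $(b_j,\dots,b_t)$. For $i<j$, the cycle $b_i^\omega$ is an entry of a tuple equivalent to $B$, so it moves $x$. Hence $S_j\subseteq\operatorname{supp}b_i$.

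In particular, $S_{j+1}\subseteq S\cap\operatorname{supp}b_j$. If $S_j=S_{j+1}$, this set is $b_j$-invariant and so equals $\operatorname{supp}b_j$. It then equals $S$, because $b_1$ is shortest. Since $S_2\subseteq S$, at most $k-1$ entries of $B$ have support different from $S$.

Suppose $t\ge2k$. Move $k+1$ entries $D=(d_1,\dots,d_{k+1})$ with support $S$ to the end of $B$. Since $A$ is connected and $S\ne\operatorname{supp}A$, some entry $h$ does not preserve $S$. By braiding within $R$, or within the rest of $B$, make $h$ adjacent to $D$. Then braid this block of $k+2$ entries to
$$(d_1,d_2,h',d_3,\dots,d_{k+1}),$$
where $h'$ is a conjugate of $h$ under $\langle D\rangle$. Choose $z\in S\setminus Sh'$.

The sets $S_j$ formed from the $k-1$ entries $d_3,\dots,d_{k+1}$ grow strictly until they fill $S$. So some subsequence of these entries has product $\omega$ with $z\omega=x$. Within the block we can braid $d_1,d_2$ to $d_1^{h'\omega},d_2^{h'\omega}$, and both fix $x$. At most $k$ entries of the block now move $x$, whereas at least $k+1$ did before. This contradicts minimality. ∎

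**Corollary 3.3.** *A tuple $A$ with lengths at most $k$ and more than $k^k|\operatorname{supp}A|$ entries is braid equivalent to a tuple with $k$ equal entries.*

*Proof.* Induct on $|\operatorname{supp}A|$. Some component satisfies the hypothesis, so assume $A$ is connected. If $|\operatorname{supp}A|\le k$, use the pigeonhole principle and $k^k\ge k\cdot k!$. Otherwise Lemma 3.2 lets us remove a letter by discarding fewer than $2k\le k^k$ entries. ∎

## 4. Fans

A *sunflower* with *kernel* $K\ne\varnothing$ is a tuple whose entries have supports $K\sqcup P_i$, where the *petals* $P_i$ are nonempty and pairwise disjoint. Its *size* is its number of entries. It is *sparse* if $Ka\cap K=\varnothing$ for each entry $a$.

A *fan* is a sunflower whose kernel is a single letter, its *centre*. A fan is sparse, and its product is a single cycle on its whole support.

If $\beta$ is a proper divisor of $|u|$, the *$\beta$-blocks* of $u$ are the orbits of $u^{|u|/\beta}$ on $\operatorname{supp}u$. A sunflower is *regular* if its kernel $K$ is a $|K|$-block of every entry. It is then sparse, and the $|K|$-blocks of its entries form a partition of its support that is invariant under its group. We call these sets its *blocks*. Fans are regular.

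A sunflower *avoids* $B$ if its petals miss $\operatorname{supp}B$. This can always be arranged by deleting at most $|\operatorname{supp}B|$ entries.

Let $F$ be a sparse sunflower with kernel $K$. We use three operations on tuples occurring in a system.

**Slide.** If $(F,u,B)$ occurs, so does $(F^u,B,u)$, by (1) and rotation. If $F$ avoids $u$, then $F^u$ has kernel $Ku$ and the same petals.

**Cut.** If $(F,U,B)$ occurs and $F=(F',a)$, then $(F',U^{a^{-1}},B)$ occurs, because $(a,U)\sim(U^{a^{-1}},a)$. If $F$ avoids $(U,B)$, this replaces the letters of $K$ in $U$ by new letters from the petal of $a$. The sunflower $F'$ avoids the new tuple.

**Scan.** Suppose that $(F,v,u)$ occurs, $F$ avoids $(v,u)$, and $K$ is a $|K|$-block of $u$. Repeat the following round: cut $v$ if it meets the kernel, then slide past $v$ and $u$. The slide past $v$ does not change the sunflower, so the kernel runs through all the $|K|$-blocks of $u$. Each cut removes the current kernel from the support of $v$. It conjugates $v$ by a permutation fixing the other blocks of $u$ pointwise.

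**Lemma 4.1.** *A connected tuple with lengths at most $k$ that contains a fan of size $k$ is full.*

*Proof.* The commutator of two entries of the fan is a 3-cycle, supported on the centre and one letter from each of their petals. Let $W$ be a maximal set containing these three letters such that the group of the tuple contains $\operatorname{Alt}(W)$.

If an entry $u$ fixes a letter of $W$, then $\operatorname{Alt}(W)$ and $\operatorname{Alt}(Wu)$ generate $\operatorname{Alt}(W\cup Wu)$, so $Wu=W$. This applies to every entry of the fan. Hence $W$ contains the support of the fan, and $|W|>k$. It therefore applies to every entry, and $W$ is the whole support. ∎

**Lemma 4.2.**

(a) *A regular sunflower is braid equivalent to a regular sunflower whose kernel is any prescribed one of its blocks.*

(b) *Let $Q$ be a connected tuple containing a fan $F$, and let $z\in\operatorname{supp}Q$. Then $Q$ can be braided so that all entries move $z$ and the entries with the labels of $F$ form a consecutive fan.*

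*Proof.* (a) Apply Lemma 3.1 to a letter of the prescribed block $K'$. The new entries $a_i$ are conjugates of the old ones under the group of the sunflower. So each has $K'$ as a $|K'|$-block. The total support still has $|K'|+\sum(|a_i|-|K'|)$ letters, so the new petals are disjoint.

(b) Make $F$ consecutive and replace it by the cycle $\pi(F)$. Apply Lemma 3.1. By (1), the same braid can be performed with $F$ moving as one unit. Finish with (a). ∎

**Lemma 4.3.** *Let $u,v$ be two labelled entries of a system, of any lengths. Suppose that a fan of size $m>2(|u|+|v|)$ with other labels occurs. Then, after possibly exchanging the names $u,v$, a tuple $(F',v',u')$ occurs in which $u',v'$ have the labels of $u,v$ and share exactly one letter, and $F'$ is a fan of size at least $m-2(|u|+|v|)$.*

*Proof.* By Lemma 4.2(b) and rotation, we may assume that $(F,v,u)$ occurs and that both $u$ and $v$ move the centre of the fan $F$. Delete at most $|u|+|v|$ entries so that $F$ avoids $(v,u)$, and scan. Each cut removes one common letter of $u$ and $v$. Stop when one is left. ∎

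**Proposition 4.4.** *Let $T$ be a system of degree $n$ and genus $g$, with lengths at most $k$. A fan of size $8k^4$ occurs in $T$ if either*

(a) $n\ge8k^6(g+1)$, *or*

(b) $\langle T\rangle$ *is primitive and* $n\ge k^{5k^2}$.

*Proof.* By Lemma 3.1, assume that all $r$ entries move a letter $y$.

(a) Suppose that $m\ge1$ entries move a letter $z\ne y$. In the associated cover, lift the standard arcs from the base point to these $m$ branch points, starting on sheets $y$ and $z$. The lifts form an embedded complete bipartite graph $K_{2,m}$. The cyclic orders at $y$ and $z$ agree, so a regular neighbourhood of the graph has $\gcd(2,m)$ boundary components. Its genus is $(m-\gcd(2,m))/2$. Therefore $m\le2g+2$.

Each entry thus meets at most $(k-1)(2g+1)$ others outside $y$. Greedy selection gives a fan of size at least $r/(2k(g+1))$. Since $r\ge(2n-2)/(k-1)\ge2n/k$, this proves (a).

(b) The proof has three steps.

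*Step 1: a sunflower.* Put $m_0=3^k\cdot8k^4$ and $t=k^{k+1}m_0\le k^{2k+7}$. The entries have at least $n/k$ distinct supports. At least $n/k^2\ge k!\,t^k$ of these have the same size. By (ER), a subsequence of $T$ is a sunflower of size $t$. Its kernel $K$ contains $y$.

*Step 2: a sparse sunflower.* Each entry $a$ induces a partial map $x\mapsto xa$ from $K$ to $K$. There are at most $k^k$ such maps, so at least $km_0$ entries induce the same map $\alpha$. Each entry is a cycle with support larger than $K$, so $\alpha^{|K|}$ has empty domain. Let $j<k$ be largest such that $\alpha^j$ has a nonempty domain $D$.

Form $m_0$ consecutive groups $(a_0,\dots,a_j)$ of these entries. Braid each group and keep only its entry $a_0^{a_1\cdots a_j}$. A letter that leaves $K$ under some $a_i$ is fixed by the later entries. Hence the retained entries form a sunflower with kernel $D\alpha^j$. Maximality of $j$ gives $Da_0\cap D=\varnothing$, so this sunflower is sparse.

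*Step 3: shrinking the kernel.* It suffices to prove the following assertion, which we apply fewer than $k$ times.

> If a sparse sunflower $F$ of size $3m$, with $m\ge3k$ and kernel size $\beta\ge2$, occurs in $T$, then a sparse sunflower of size $m$ with a smaller kernel occurs in $T$.

Suppose that no such smaller sunflower occurs. We will construct blocks of imprimitivity.

**Claim.** *Suppose $(E,u)$ occurs, where $E$ is a sparse sunflower of size at least $2m$ that avoids $u$. Suppose its kernel $K$ has size $\beta$ and meets $u$. Then either $\operatorname{supp}u\subseteq K$, or $K$ is a $\beta$-block of $u$.*

Let $j\ge1$ be least such that $K'=Ku^j$ meets $K$. If $K'=K$, the claim follows: the first alternative holds for $j=1$, and the second for $j>1$.

Assume $K'\ne K$, and take $E=(E_1,E_2)$ with both parts of size $m$. Slide $E_2$ past $u$ a total of $j$ times. For $0<i<j$, the tuples $E_2^{u^i}$ and $E_1$ have disjoint supports, so they pass each other unchanged. Thus
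$$(E_2^{u^j},E_1)=(a_1,\dots,a_m,a'_1,\dots,a'_m)$$
occurs. All $2m$ petals are disjoint and miss $K\cup K'$.

Braid $a_m$ past $a_1'$. By sparseness, the letters of $K\cap K'$ in $a_m$ are replaced by letters of the petal of $a_1'$. The new entry is therefore disjoint from $a'_2,\dots,a'_m$. Move it past them and delete $a_1'$. Repeat with $a_{m-1}$ and $a_2'$, and so on. The result is a sparse sunflower of size $m$ with kernel $K'\setminus K$. This kernel is nonempty and has fewer than $\beta$ letters, a contradiction. The claim is proved.

Applying the claim to each entry of $F$ shows that $F$ is regular. Write $T\sim(F,R)$. Each component of $R$ meets $F$, so by Lemma 3.1 we may assume that each entry of $R$ meets $F$.

Let $u$ be an entry of $R$, and take any block of $F$ meeting $u$. Make that block the kernel by Lemma 4.2(a), delete at most $k$ entries, and apply the claim. We obtain the following.

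* If $|u|\le\beta$, then $u$ is supported in one block of $F$.
* If $|u|>\beta$, then every block of $F$ meeting $u$ is a $\beta$-block of $u$. Call such entries *long*.

Now let $v,u$ be long entries of $R$, in this order. Make a $\beta$-block of $u$ the kernel of $F$, delete at most $2k$ entries, and scan. There are at most $k$ cuts, so at least $2m$ entries remain throughout. The claim applies to $v$ before each cut. It shows that every $\beta$-block of $u$ meeting the original $v$ is a $\beta$-block of the original $v$.

Consequently, the blocks of $F$ and the $\beta$-blocks of the long entries form a partition of $\operatorname{supp}T$. Every entry of $(F,R)$ preserves this partition. Since $1<\beta<n$, this contradicts primitivity. ∎

## 5. Inflation

A *cluster* for a cycle $c$ is a connected tuple $C$ with product $c$ such that $(C,c^{-1})$ has genus zero. Its *inner letters* are those of $\operatorname{supp}C\setminus\operatorname{supp}c$. If there are $d$ of them, the genus condition says
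$$w(C)=w(c)+2d.$$

A nonempty type is *balanced* if its weight is even and no member carries more than half of that weight. We will often use the following observation:

$$\text{A type of even weight with at least $k$ members, all at most $k$, is balanced.} \tag{4}$$

**Lemma 5.1.**

(a) *Every balanced type is the type of a genus zero system. Hence $c$ has a cluster of type $\mathbf f$ whenever $\mathbf f+\{|c|\}$ is balanced.*

(b) *Two clusters for $c$ of the same type are braid equivalent after renaming inner letters.*

*Proof.* (a) For two members, use $(u,u^{-1})$. For three members, of weights $w_1,w_2,w_3$, use (3) with $d=(w_1+w_2-w_3)/2$. For at least four, replace the two smallest weights by their sum. The type stays balanced. Realize it by induction, and factor the corresponding cycle as a fan of size two.

(b) Let $C,C'$ be the clusters, with $t$ entries, braided so that their lengths appear in the same order. Apply (LO) to $(C,c^{-1})$ and $(C',c^{-1})$. On product-one tuples modulo conjugation, pure braids act through the pure mapping class group of the sphere with $t+1$ marked points. The pure braids on the first $t$ strands already surject onto this group. So $C'\sim C^\gamma$ for some $\gamma$ centralizing $c$. Such a $\gamma$ is a power of $c$ times a permutation fixing $\operatorname{supp}c$ pointwise. Conjugation by $c$ is a braid, by (1). ∎

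An *inflation* of a system $X=(u_1,\dots,u_t)$ replaces each $u_i$ by a cluster for $u_i$, using new and pairwise disjoint sets of inner letters. The list $(\mathbf e_1,\dots,\mathbf e_t)$ of the types of these clusters is its *distribution*. Inflation has the following properties.

* It preserves the genus, and an inflation of an inflation is an inflation.
* By Lemma 5.1(b), the distribution determines the inflation up to $\approx$.
* If $X\approx X'$, every inflation of $X$ is equivalent to an inflation of $X'$, with the same cluster type at each label. To see this, move the clusters as units using (1).
* If $X$ and its inflation have odd types, they have the same value of $s\varepsilon$. This follows by applying (FS) to each $(C,c^{-1})$.

For systems $X,Z$, let $X\vee Z$ denote $(X,Z)$ after renaming the letters of $Z$ so that the two supports share exactly one letter. By (2), its $\approx$-class depends only on the classes of $X$ and $Z$, and not on the chosen letters.

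Suppose $Z$ has genus zero. By (1), it can be inserted next to any entry, and by (2), it can be attached at a letter of that entry. So $X\vee Z$ is an inflation of $X$. More generally, if $T$ is an inflation of $X$, then $T\vee Z$ is obtained by adding the type of $Z$ to *any one* part of the distribution. This gives:

**Transfer rule.** *Moving a balanced submultiset from one part of a distribution to another preserves the $\approx$-class, provided that what remains of the first part is still the type of a cluster for its entry.*

**Lemma 5.2.** *Let $X=(u_1,\dots,u_t)$ be a system and $\mathbf e$ a type, both with lengths at most $k$. Suppose some length $\ell$ appears at least $4kt$ times in $\mathbf e$. Consider two inflations of $X$ of type $\mathbf e$. Suppose that, whenever $|u_i|$ is even, the $i$-th parts of their distributions have a common even member $f_i$. Then the two inflations are $\approx$-equivalent.*

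*Proof.* We bring both distributions to the same form. All transfers below are allowed by (4) and Lemma 5.1(a).

If some part has at most $3k$ copies of $\ell$, another has more than $4k$. Transfer $\{\ell,\ell\}$ from the latter to the former. Repeating this, arrange that every part has at least $3k+1$ copies of $\ell$.

For $i\ge2$, let $\mathbf b_i$ consist of $2k$ copies of $\ell$, together with $f_i$ if $|u_i|$ is even. The rest of the $i$-th part has even weight and at least $k$ members. Transfer it to the first part. The resulting distribution is the same for both inflations. ∎

## 6. Splitting off a leaf

A *leaf* is a system $(u,u^{-1})$. It has genus zero.

**Lemma 6.1.** *Let $T$ be a system with lengths at most $k$, apart from at most one distinguished entry $c$. Put $|c|=0$ if there is no distinguished entry. Suppose a fan of size $m>|c|+5k^2$, not involving the label of $c$, occurs in $T$. Then $T\sim(F',C,R)$, where:*

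* *$F'$ is a fan of size at least $m-|c|-5k^2$;*
* *$C$ is a cluster with between $3$ and $2k$ entries;*
* *$C$ has exactly one inner letter, and no entry outside $C$ moves it;*
* *the label of $c$ lies in $R$.*

*Proof.* *Step 1: preparation.* Delete at most $|c|$ entries of the fan so that it avoids $c$. After rotation, we have $T\sim(c,F_1,F_2,R)$, where $(F_1,F_2)$ is the fan and $F_2$ has size $k$. Choose a letter $x$ in a petal of $F_2$.

The component of $x$ in $(F_2,R)$ has more than $k$ letters. Apply Lemma 3.2 to it, and move all entries fixing $x$ unchanged to the right. We get $T\sim(B,Q)$, where $B=(b_1,\dots,b_t)$ consists of $t<2k$ entries moving $x$. All entries of $Q$ fix $x$, and $Q$ contains $c$ and $F_1$.

Put $x_i=xb_1\cdots b_i$, so that $x_t=x_0=x$. If $x_i=x_{i-1}$, move $b_i$ to the end of $B$, conjugating it by $b_{i+1}\cdots b_t$. It then fixes $x$, and we transfer it to $Q$. The first entry is never removed. So we may assume that $t\ge2$ and $x_i\ne x_{i-1}$ for all $i$.

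The component of $Q$ containing $F_1$ meets $B$. By Lemma 4.2(b), we may braid within $Q$ so that the fan has its centre in $\operatorname{supp}B$. Discard at most $2k^2$ of its entries so that it avoids $B$. Move the remaining fan to the end of $Q$ and rotate. We obtain $T\sim(F,B,R)$ with the following properties, where indices are read modulo $t$:

* the letters $x_i=x_0b_1\cdots b_i$ satisfy $x_i\ne x_{i-1}$;
* all entries of $F$ and $R$ fix $x_0$;
* $F$ is a fan that avoids $B$ and has its centre in $\operatorname{supp}B$.

Call such a tuple a *configuration*. A slide changes it to
$$(F^{b_1},b_2,\dots,b_t,b_1,R^{b_1}),$$
which is again a configuration, with $x_1$ in place of $x_0$.

*Step 2: the path of the centre.* Call a letter of $B$ *good* if it lies in only one entry of $B$, or if it equals some $x_i$ and lies only in $b_i$ and $b_{i+1}$. Call the other letters of $B$ *bad*.

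Slide repeatedly, keeping the original indices. Just after the centre $z$ has been moved by $b_i$, we have $z\in\operatorname{supp}b_i$ and $z\ne x_i$. Suppose $z$ is good.

* If $z\ne x_{i-1}$, then $z$ lies only in $b_i$, and the next entry to move it is again $b_i$.
* If $z=x_{i-1}$, the next entry to move it is $b_{i-1}$.

So, as long as it meets only good letters, the centre runs along $b_i$ to $x_{i-1}$, then through all letters of $b_{i-1}$, then through all letters of $b_{i-2}$, and so on. In particular, if a bad letter exists, the centre reaches one.

*Step 3: removing bad letters.* Suppose the centre $z$ is bad. Slide until the next entry moves $z$, and reindex so that this entry is $b_1$. Put $U=(b_1)$ if $z\ne x_1$, and $U=(b_1,b_2)$ if $z=x_1$. Write $B=(U,B')$. In both cases $z$ differs from $x_0$ and from $x_0\pi(U)$. Since $z$ is bad, it also lies in $\operatorname{supp}B'$.

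Write $F=(F',a)$ and cut:
$$(F',a,U,B',R)\sim(F',U^{a^{-1}},B',a^{\pi(B')},R).$$
The cycle $a$ fixes $x_0$ and $x_0\pi(U)$, so $a^{\pi(B')}$ fixes $x_0$. The result is therefore a configuration, with $(U^{a^{-1}},B')$ in place of $B$. The support of $B$ has gained one letter. Since $|\operatorname{supp}B|<2k^2$ throughout, all letters are good after fewer than $2k^2$ cuts.

*Step 4: the cluster.* Now the $x_i$ are distinct and $|\operatorname{supp}B|=\sum|b_i|-t=w(B)$.

Sliding permutes the pairs $(i,z)$ with $z\in\operatorname{supp}B\setminus\{x_i\}$, by the rule $(i,z)\mapsto(i+1,zb_{i+1})$. By Step 2, every orbit contains $(1,x_0)$, so there is just one orbit. Hence $\pi(B)$ is transitive on $\operatorname{supp}B\setminus\{x_0\}$.

Let $a$ be the last entry of the fan and put $C=(a,B)$. Then $|\operatorname{supp}C|=w(C)$, and $\pi(C)$ is a single cycle on $\operatorname{supp}C\setminus\{x_0\}$. So $C$ is a cluster whose only inner letter is $x_0$. In total the fan has lost at most $|c|+k+4k^2+1\le|c|+5k^2$ entries. ∎

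**Proposition 6.2.** *Let $T$ be a system with lengths at most $k$ in which a fan of size $8k^4$ occurs. Then $T\approx T'\vee L$, where $L$ is a leaf and $T'$ is a full system of degree at least $k+2$.*

*Proof.* We construct systems $T_0=T,T_1,\dots,T_k$ with the following properties for $j\ge1$.

* $T$ is equivalent to an inflation of $T_j$ in which only one entry $c_j$ is replaced. The cluster for $c_j$ has $j$ inner letters and between $3j$ and $2kj$ entries. In particular, $|c_j|\le2k^2j$.
* A fan of size $8k^4-7k^3j$, not involving $c_j$, occurs in $T_j$.

Given $T_j$ with $j<k$, apply Lemma 6.1 and replace the resulting cluster by its product $c'$. We have $|c'|\le2k^2$. If $j=0$, put $c_1=c'$. Otherwise use Lemma 4.3 to make $c_j$ and $c'$ adjacent, with exactly one common letter, and replace them by their product $c_{j+1}$. The fan loses at most
$$2k^2j+5k^2+4k^2(j+1)\le7k^3$$
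entries. This completes the construction.

The cluster for $c_k$ has at least $3k$ entries, all of length at most $k$. So two of them have the same length $\ell$. Remove these two members from its type to get $\mathbf f$. Then
$$w(\mathbf f)=w(c_k)+2k-2(\ell-1)>w(c_k).$$
Also $\mathbf f$ has at least $k$ members, so $\mathbf f+\{|c_k|\}$ is balanced.

Let $T'$ be the inflation of $T_k$ at $c_k$ by a cluster of type $\mathbf f$. By §5, $T\approx T'\vee L$ for a leaf $L$ of type $\{\ell,\ell\}$. A fan of size $k^4$ occurs in $T'$. So $T'$ has degree at least $k+2$, and it is full by Lemma 4.1. ∎

## 7. Proof of the Theorem

**Lemma 7.1.**

(a) *A system of transpositions and 3-cycles, with at least one 3-cycle, is equivalent to an inflation of a system of 3-cycles of the same degree.*

(b) *Let $Y_0$ be a system of 3-cycles of degree at least 5, and let $\tau$ transpose two of its letters. Then $(Y_0,\tau,\tau)$ is equivalent to inflations of two systems of 3-cycles of that degree with opposite lifting invariants.*

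*Proof.* If a 3-cycle $u$ meets a transposition $\tau$, then
$$(u,\tau,\tau)\sim(\tau^{u^{-1}},\tau,u^\tau). \tag{5}$$
The first two entries on the right share exactly one letter. So they form a cluster for a 3-cycle $v$, and $vu^\tau=u$.

(a) The number of transpositions is even. If it is positive, Lemma 3.1 and rotation show that some $(u,\tau,\tau')$ occurs, where the 3-cycle $u$ and the transpositions $\tau,\tau'$ have a common letter. If $\tau\ne\tau'$, replace these two by their product. Otherwise apply (5) first. Now induct.

(b) By (F) and (2), the class of $(Y_0,\tau,\tau)$ does not depend on $\tau$. Let $u$ be the last entry of $Y_0$, and choose $\tau$ meeting $u$. By (5), $(Y_0,\tau,\tau)$ is equivalent to an inflation of the system obtained from $Y_0$ by replacing $u$ with $(v,u^\tau)$. This replacement multiplies $s$ by $s(v,u^\tau,u^{-1})$.

If $\operatorname{supp}\tau\subset\operatorname{supp}u$, this triple is $(u^{-1},u^{-1},u^{-1})$, and the factor is $+1$. If $\tau$ and $u$ share exactly one letter, the triple has degree 4 and genus zero, and the factor is $-1$ by (FS). ∎

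Call a system $T$ *symmetric* if $T\sim T^\gamma$ for every permutation $\gamma$ of its support. This property depends only on the $\approx$-class of $T$.

**Proposition 7.2.** *Let $\mathbf e$ be a type with lengths at most $k$ and weight $2n-2+2g$. Suppose that $N\ge3$ and $n\ge4k^3(N+g+1)$.*

(a) *Consider the systems of type $\mathbf e$ and degree $n$ of the form $X\vee Z$, where $\deg X\le N$ and $Z$ has genus zero. If $\mathbf e$ is not odd, they are all $\approx$-equivalent. If $\mathbf e$ is odd, two of them with the same $s$ are $\approx$-equivalent.*

(b) *There is a full symmetric system of type $\mathbf e$ and degree $n$. If $\mathbf e$ is odd and $g\ge1$, there is one for each value of $s$.*

*Proof.* Put $M=2(N+g+1)$. The type $\mathbf e$ has at least $2n/k$ members. So some length $\ell$ appears at least $2n/k^2\ge4kM$ times. Thus the multiplicity hypothesis of Lemma 5.2 holds for every system with at most $M$ entries.

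(a) Let $T=X\vee Z$. Replace each entry of $X$ by a fan with the same product, consisting of 3-cycles and, if the entry has even length, one transposition. Then attach, using $\vee$, a genus zero system consisting of $N+2-\deg X\ge2$ three-cycles. The result $X_1$ is an inflation of $X$ of degree $N+2$. It has weight $M$, so both $X$ and $X_1$ have at most $M$ entries.

Distribute $\mathbf e$ among the entries of $X_1$ as follows:

* give each transposition the length of the entry of $X$ from which it came;
* give every entry $2k$ further copies of $\ell$;
* give everything left, which has even weight, to the first entry.

By (4), this defines an inflation of $X_1$. Both it and $T$ are inflations of $X$ in which the part belonging to an entry of even length contains that length. They are equivalent by Lemma 5.2. By Lemma 7.1(a), $T$ is therefore equivalent to an inflation of a system $Y$ of 3-cycles, of degree $N+2$ and genus $g$.

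By Lemma 5.2 again, the class of $Y$ determines the class of $T$. There are now three cases.

* If $g=0$, there is only one class of $Y$, by (F).
* If $\mathbf e$ is odd, $s(T)$ determines $s(Y)$, because inflation preserves $s\varepsilon$. So it determines the class of $Y$, by (F).
* Suppose that $g\ge1$ and $\mathbf e$ is not odd. Then $\mathbf e$ has at least two even members. Take a system $Y_0$ of 3-cycles of degree $N+2$ and genus $g-1$. Distributing as above, with one even member for each transposition, we obtain an inflation of $(Y_0,\tau,\tau)$ of type $\mathbf e$. By Lemma 7.1(b) and (F), it is equivalent to an inflation of either class of $Y$. So both classes of $Y$ give the same class of $T$.

(b) Take a system $Y$ of 3-cycles of degree 5 and genus $g$. It has $g+4\le M$ entries. Set aside $2k+4$ copies of $\ell$, and distribute the rest of $\mathbf e$ as above to inflate $Y$. Attach $k$ leaves of type $\{\ell,\ell\}$ at a single letter. Finally attach a genus zero system $Z_0$ of type $\{\ell,\ell,\ell,\ell\}$.

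The result $T$ is an inflation of $Y$ of type $\mathbf e$, so it has genus $g$ and degree $n$. It is full by Lemma 4.1. If $\mathbf e$ is odd and $g\ge1$, the two classes of $Y$ give both values of $s(T)$.

If $\mathbf e$ is not odd, then $\langle T\rangle=S_n$, and $T$ is symmetric by (2).

If $\mathbf e$ is odd, choose $Z_0=(a,b,b'^{-1},a'^{-1})$ and attach it at $z$. Here $(a,b)$ is the pair (3) with $d=2$ and $m=m'=\ell-3$, and $(a',b')$ is the same pair with two new letters in place of $x_1,x_2$. Only $a$ and $b$ move $x_1$ or $x_2$. So the computation following (3) gives $T\sim T^{(x_1\,x_2)}$. Together with (2), this shows that $T$ is symmetric. ∎

*Remark.* Applied to $Z_0$ alone, with $\ell\equiv1\pmod4$, the last computation gives one inner orbit where Example 1.5 of the arXiv version of [F] quotes two. We do not use that example.

We now prove the following statement under either (U) or (L).

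> **(∗)** Primitive systems of type $\mathbf e$ and degree $n$ are full and symmetric. They form exactly two $\approx$-classes, separated by $s$, if $\mathbf e$ is odd and $g\ge1$. Otherwise they form exactly one class.

### Case (L)

Put $N=8k^6(g+1)$. Every system $T$ of type $\mathbf e$ and degree $n$ is full, by Proposition 4.4(a) and Lemma 4.1.

Removing a leaf preserves the genus. So Propositions 4.4(a) and 6.2 can be applied until the degree is at most $N$. This gives $T\approx X\vee Z$, with $\deg X\le N$ and $Z$ of genus zero. Since
$$4k^3(N+g+1)\le33k^9(g+1)\le n,$$
Proposition 7.2 proves (∗).

### Case (U)

Put $N=k^{5k^2}$ and $g_0=kN^2$. Every primitive system $T$ of degree $n$ with lengths at most $k$ is full, by Proposition 4.4(b) and Lemma 4.1.

The system $T'$ in Proposition 6.2 is again primitive. Iterating therefore gives $T\approx X\vee Z$, with $\deg X\le N$ and $Z$ of genus zero. If $g\le g_0+k^2$, then
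$$4k^3(N+g+1)\le8k^4N^2\le k^{11k^2}\le n,$$
and Proposition 7.2 proves (∗). For larger $g$ we use induction on $g$, keeping $n$ fixed.

For a full system $T$ of degree $n$ and $2\le e\le k$, let $P_eT$ be obtained by appending $e$ copies of one $e$-cycle supported in $\operatorname{supp}T$. The group $A_n$ is transitive on $e$-cycles. So by (1) and (2), the $P_e$ are well-defined commuting operations on $\approx$-classes, and they preserve the property of being symmetric. The operation $P_e$ raises the genus by $\binom e2$. It preserves $s$ when all lengths are odd.

*Every full $T$ of degree $n$ and genus $g>g_0$, with lengths at most $k$, is equivalent to some $P_eT'$ with $T'$ full.* Indeed, its core $X$ has more than $2g/k>2N^2$ entries. At most $\log_2(N!)\le N^2$ of them generate $\langle X\rangle$. Move these to the front. More than $N^2\ge k^kN$ entries remain, and Corollary 3.3 braids them so that $k$ are equal, say of length $e$. Removing $e$ of these equal entries, after moving them to the end, changes neither the product nor the group. This proves the assertion.

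Now let $g>g_0+k^2$, and fix a length $\ell$ that appears more than $k$ times in $\mathbf e$. We claim that every full $T$ of type $\mathbf e$ and degree $n$ is equivalent to some $P_\ell T'$ with $T'$ full.

By the preceding assertion,
$$T\approx P_{f_1}\cdots P_{f_j}T_1,$$
where $T_1$ is full and has genus in the interval $(g_0,\,g_0+k^2]$. If some $f_i$ equals $\ell$, we are done.

Otherwise $\ell$ still appears more than $k$ times in the type of $T_1$. Removing $\ell$ copies of $\ell$ gives a type whose genus in degree $n$ is positive and at most $g_0+k^2$. This type is odd exactly when the type of $T_1$ is. By the cases already proved, there is a full system $T_2$ of this type, with $s(T_2)=s(T_1)$ in the odd case. By those cases again, $P_\ell T_2\approx T_1$. The claim follows.

Thus $P_\ell$ maps the classes of full systems of type $\mathbf e'$ onto those of type $\mathbf e$, where $\mathbf e'$ is $\mathbf e$ with $\ell$ copies of $\ell$ removed. The type $\mathbf e'$ has smaller, positive genus, and it is odd exactly when $\mathbf e$ is. So (∗) for $\mathbf e'$ implies (∗) for $\mathbf e$. This completes the induction.

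### Conclusion

Parts 1 and 2 of the Theorem follow from (∗), together with the fact that every system is full in case (L). Since primitive systems are symmetric, $\approx$ and $\sim$ agree on those with a fixed support. This gives the statement for inner spaces.

Finally, take two labels of equal length in a primitive system. By Proposition 4.4, a fan of size $8k^4-2$ with other labels occurs. Lemma 4.3 makes the two entries adjacent, with exactly one common letter. By (3) with $d=0$, some braid then fixes the tuple and exchanges just these two labels. So the stabilizer of the tuple induces every length-preserving permutation of the labels.

Hence two braid equivalent primitive systems with the same ordered list of lengths are equivalent under a pure braid. This proves the statement for ordered branch points, and with it the Theorem. ∎
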